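# THERMAL EQUILIBRIUM AND THE FREE ENERGY OF THE DIRAC SEA FOR THE QUANTIZED THREE WAVE INTERACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beals, Sattinger, and Williams introduced a Yang-Yang functional for the Dirac sea of the quantized three wave interaction and showed that it is convex and bounded below by $-CT^2$. Here the functional is shown to have exactly one minimizer at every temperature. The minimizer is the only neutral solution of the equilibrium equations, and a formula is obtained for the minimum. The asymptotics of the free energy are determined at both ends of the temperature scale: it is quadratic at low temperature, but grows only like $T(\log T)^2$ at high temperature, with a coefficient that does not depend on the velocities. The same free energy is obtained from the partition sum over solutions of the finite Bethe equations, when first the length and then the cut-off tend to infinity.

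## 1. INTRODUCTION

A system whose energy is unbounded below has no thermodynamics until its negative energy states are filled. For free fermions this causes no difficulty. In an interacting system each excitation displaces infinitely many particles of the sea, and one must ask whether a thermal state exists and whether it is independent of the cut-off.

The quantized three wave interaction is an integrable example. In the Fermion I model of Ohkuma and Wadati$^1$, two fermions with velocities $c_1,c_2$ combine to form a boson with velocity $c_0$. Ohkuma$^2$ applied the method of Yang and Yang$^3$ to this model with a momentum cut-off. Beals, Sattinger, and Williams$^4$, cited below as BSW, constructed a Dirac sea and a free energy functional $F_T$ relative to it, with no cut-off. Their Theorem 9.1 states that $F_T$ is convex and that $F_T\ge -CT^2$. They derived the equilibrium equations formally. They did not show that these equations have a solution or that the infimum is attained, and their expression for the entropy rests on a heuristic count. Prem and Gurarie$^5$ later studied the model at zero temperature, with a cut-off and a different sign of the phase; see the remark in §2.

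In this paper we solve the variational problem of BSW. We prove that the equilibrium state exists and is unique for every $T>0$, and that its free energy density satisfies

$$f(T)=-\frac{\pi}{12}\Big(\frac1{v_1}+\frac1{v_2}\Big)T^2+O(T^3),\qquad T\to0,$$

$$f(T)=-\frac{3}{4\pi^2}\,T(\log T)^2+O(T\log T\,\log\log T),\qquad T\to\infty .$$

Here $v_1,v_2$ are the speeds of the excitations at the surface of the sea. Thus the quadratic bound has the correct order only at low temperature. We also derive $f(T)$ from the finite Bethe equations, with no assumption about the form of the entropy.

Several of the methods have precedents. Yang and Yang$^3$ solved their equation for the Bose gas by iteration. Fring, Korff, and Schulz$^6$ and Hilfiker and Runkel$^7$ used the contraction principle for related systems. Dorlas, Lewis, and Pulé$^8$ derived the Yang-Yang formula for the Bose gas by large deviations, and the counting argument in §5 follows their idea. The form of the $T^2$ term is the one predicted by conformal invariance$^{9,10}$, and Kozlowski$^{11}$ proved the low temperature expansion of the Yang-Yang equation for the Bose gas. These results do not cover an infinite sea. Here the nonlinear term grows linearly at infinity, so that the usual integral equation diverges, and two neutrality constraints must be satisfied.

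In §2 we describe the sea and its perturbations. The equilibrium state is constructed in §3 and the asymptotics are proved in §4. In §5 we take the limit of the partition sum and remove the cut-off.

## 2. THE DIRAC SEA AND ITS PERTURBATIONS

As in BSW we assume that $c_2<0<c_1$ and $c_1-c_0=c_0-c_2=\alpha$. We fix the unit of length so that $\omega=\gamma^2/4\alpha^2=1$, where $\gamma$ is the coupling constant. Set

$$a_1=c_1,\qquad a_2=-c_2,\qquad a=\min(a_1,a_2).$$

The index $j=1,2$ labels the type of fermion, $j'=3-j$, and $\sum$ without limits denotes a sum over $j$. For $n$ particles of each type on a circle of length $L$, the Bethe equations and the energy are

$$\eta_{j,k}=\frac{2\pi}{L}I_{j,k}+\frac2L\sum_{l=1}^n\tan^{-1}(\eta_{j,k}+\eta_{j',l}),\qquad \mathcal E=-\sum a_j\sum_{k=1}^n\eta_{j,k}. \tag{2.1}$$

The quantum numbers $I_{j,1}<\dots<I_{j,n}$ are integers if $n$ is even and half integers if $n$ is odd.

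*Remark.* The sign of the phase in (2.1) is that of BSW (6.5), on which their §§6–9 are based. Substituting their (6.4) into their (6.2) gives the opposite sign, as does the derivation from the Hamiltonian by Prem and Gurarie$^5$. The two signs lead to different variational problems. We take (2.1) as the definition of the model, so that our functional is exactly that of BSW. Nothing is asserted here about the other sign. The partition function in §5 is a sum over solutions of (2.1), and we do not identify it with an operator trace.

Let $\chi$ be the characteristic function of $[0,\infty)$, and let

$$K\phi(\eta)=\int_{-\infty}^\infty p(\eta+\zeta)\phi(\zeta)\,d\zeta,\qquad p(s)=\frac1{\pi(1+s^2)}.$$

The operator $K$ is symmetric and preserves positivity. Moreover $K1=1$ and $(K\phi)'=-K\phi'$. Since $K\chi\le\frac12$ on $[0,\infty)$, the Neumann series for $(1\pm K\chi)^{-1}$ and $(1\pm\chi K)^{-1}$ converge in both $L^1$ and $L^\infty$. Define bounded Lipschitz functions $r_0,r_*$ by

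$$r_0=1-K(\chi r_0),\qquad r_*=1+K(\chi r_*). \tag{2.2}$$

The *Dirac sea* has particle density $\rho_0=\chi r_0$ and hole density $h_0=(1-\chi)r_0$, for each type. We set $\xi_0(\eta)=\int_0^\eta r_0$.

**Lemma 2.1.** *We have $0<r_0<1<r_*$, with $r_0\ge\frac12$ on $[0,\infty)$. Also $r_0(0)r_*(0)=1$, and*

$$r_0(\eta)=\frac{2}{\pi|\eta|}+O(|\eta|^{-3/2})\quad\text{as }\eta\to-\infty. \tag{2.3}$$

*Proof.* The map $\rho\mapsto\chi(1-K\rho)$ preserves the set $0\le\rho\le\chi$, so $1-K\chi\le r_0<1$. The series for $r_*$ has positive terms.

Differentiation gives $(1+K\chi)r_*'=-r_*(0)p$. Multiply by $\chi r_0$, integrate, and use (2.2) and $r_*(+\infty)=1$. The result is $1-r_*(0)=-r_*(0)(1-r_0(0))$, so $r_0(0)r_*(0)=1$.

Let $q=\chi(1-r_0)$. Then $r_0=1-K\chi+Kq$, and $q=K\chi-Kq$ on $[0,\infty)$. Hence $0\le q(s)\le C/(1+s)$ for $s\ge0$. It follows that $Kq(s)=O(s^{-3/2})$ and $q(s)=1/\pi s+O(s^{-3/2})$ as $s\to\infty$.

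In the integral for $Kq(-s)$, the range $|\zeta-s|\le s/2$ contributes $1/\pi s+O(s^{-3/2})$ and the rest contributes $O(s^{-2}\log s)$. Finally $1-K\chi(-s)=1/\pi s+O(s^{-3})$. ∎

*Remark.* The coefficient in (2.3) is twice the one printed in BSW (6.19), because $Kq$ contributes as much as $1-K\chi$. This coefficient enters the high temperature law.

The excitation energies $\epsilon_j^0$ and the speeds $v_j$ are defined by

$$\sigma_{1,2}=\alpha r_*\pm c_0r_0,\qquad \epsilon^0_j(\eta)=-\int_0^\eta\sigma_j,\qquad v_{1,2}=\frac{\sigma_{1,2}(0)}{r_0(0)}=\frac{\alpha}{r_0(0)^2}\pm c_0 .$$

The $\sigma_j$ are positive, and by (2.2)

$$\sigma_j=a_j+K(\chi\sigma_{j'}). \tag{2.4}$$

Therefore $a_j|\eta|\le|\epsilon_j^0(\eta)|\le C|\eta|$.

A *state* is a pair of functions $\rho=(\rho_1,\rho_2)$ such that

$$0\le\rho_j\le r_j:=1-K\rho_{j'},\qquad \int(1+|\eta|)\,|w_j|\,d\eta<\infty,\quad\text{where } w_j=\rho_j-\chi r_j .$$

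Then $0<r_j\le1$ and $|w_j|\le1$. We write $h_j=r_j-\rho_j$ for the hole density and $\Theta_j=\rho_j/r_j$ for the filling. Thus $w_j=\rho_j$ for $\eta<0$, and $w_j=-h_j$ for $\eta>0$. The differences $d_j=\rho_j-\rho_0$ satisfy

$$d_j+\chi Kd_{j'}=w_j,\qquad r_j=r_0-Kd_{j'}. \tag{2.5}$$

Consequently

$$\|d\|_1+\|r_j-r_0\|_\infty\le C\|w\|_1. \tag{2.6}$$

By (2.2) and (2.5) the *charges* $Q_j=\int d_j$ are given by

$$Q_1+Q_2=\int r_0(w_1+w_2),\qquad Q_1-Q_2=\int r_*(w_1-w_2). \tag{2.7}$$

The state is *neutral* if $Q_1=Q_2=0$. Every neutral perturbation considered in BSW Theorem 8.2 is a neutral state in this sense.

With $G(t)=-t\log t-(1-t)\log(1-t)$, we define the energy, entropy, and free energy densities by

$$E=\frac1{2\pi}\sum\int\epsilon_j^0w_j,\qquad S=\frac1{2\pi}\sum\int r_jG(\Theta_j),\qquad F_T=E-TS .$$

Note that $\epsilon_j^0w_j\ge0$. By splitting the integral at $|\eta|=\ell$ we obtain

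$$\|w\|_1\le C(\ell+E/\ell),\qquad \ell>0. \tag{2.8}$$

**Lemma 2.2.** *For a neutral state the functions $g_j(\eta)=\int_{-\infty}^\eta d_j$ are non-negative and integrable, and*

$$2\pi E=\sum a_j\int g_j .$$

*Proof.* The $g_j$ vanish at $\pm\infty$. By (2.5) the function $y_j=g_j-\chi Kg_{j'}$ has derivative $w_j$ on each half line. Thus $y_j=\int_{-\infty}^\eta|w_j|$ for $\eta<0$, and $y_j=\int_\eta^\infty|w_j|$ for $\eta>0$.

It follows that $y_j$ is non-negative and integrable, and the Neumann series shows the same for $g_j$. By Fubini's theorem and (2.4),

$$\sum\int\epsilon_j^0w_j=\sum\int\sigma_jy_j=\sum\int g_j\big(\sigma_j-K(\chi\sigma_{j'})\big)=\sum a_j\int g_j.\qquad∎$$

If $\eta d_j$ is integrable, then $\int g_j=-\int\eta d_j$. So on neutral states $E$ is the relative energy of BSW (8.10), and $F_T$ is their functional. Their additional constraint (8.6), which says that $g_j\ge0$, holds automatically. We define

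$$f(T)=\inf\{F_T(\rho):\rho\text{ is a neutral state}\}.$$

Small perturbations can be constructed by prescribing $w$.

**Lemma 2.3.** *Suppose that the $w_j$ are supported in $[-1,1]$, that $\eta w_j\le0$ and $|w_j|\le\frac34r_0$, and that $\|w\|_1$ is sufficiently small. Then $w$ belongs to a state.*

*Proof.* Solve (2.5) for $d$ and set $\rho_j=\rho_0+d_j=\chi r_j+w_j$. By (2.6), $r_j\ge\frac34r_0$ on $[-1,\infty)$, so $0\le\rho_j\le r_j$ there. Elsewhere $\rho_j=0$. Since $\rho_{j'}\ge0$ we have $r_j\le1$. Hence $\rho_j\le1$, and so $r_{j'}\ge0$ everywhere. ∎

We shall also use the relative entropy

$$D(s,t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}\ge0,$$

which vanishes only for $s=t$. For real $\lambda$,

$$\lambda s+\log(1+e^{-\lambda})-G(s)=D\Big(s,\frac1{1+e^\lambda}\Big). \tag{2.9}$$

Taking $s=|\Theta_j-\chi|$, we find that

$$r_jG(\Theta_j)\le\lambda|w_j|+r_j\log(1+e^{-\lambda}). \tag{2.10}$$

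The choice $\lambda=|\eta|$ shows that every state has finite entropy.

## 3. THERMAL EQUILIBRIUM

Fix $T>0$. The equilibrium equations of BSW §9 are

$$\epsilon_j'=-a_j+K(\Theta_{j'}\epsilon_{j'}'),\qquad \Theta_j=\frac1{1+e^{\epsilon_j/T}}. \tag{3.1}$$

By a solution we mean a pair of Lipschitz functions for which $\Theta_j-\chi\to0$ at $\pm\infty$.

The following observation will be used repeatedly. If $0\le b_1,b_2\le1$ and both functions tend to $0$ at $-\infty$, then

$$\sup\, b_jKb_{j'}<1. \tag{3.2}$$

Indeed $Kb_{j'}$ is continuous, is less than $1$, and tends to $0$ at $+\infty$.

To integrate (3.1) we subtract the contribution of the sea. Let

$$\Phi(\epsilon)=T\log(1+e^{-\epsilon/T}),\qquad \phi_j=\max(-\epsilon_j^0,0).$$

For $\mu\in\mathbb R^2$ consider

$$\epsilon_j=\epsilon_j^0+\mu_j+K\big(\Phi(\epsilon_{j'})-\phi_{j'}\big),\qquad \epsilon_j-\epsilon_j^0\in L^\infty. \tag{3.3}$$

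By (2.4), the derivative of (3.3) is (3.1).

Conversely, let $\epsilon$ solve (3.1). By (3.2) the Neumann series for $\epsilon'$ converges, and it gives $\epsilon_j'\le-a_j$. Therefore $\Theta_j-\chi$ decays exponentially. Adding (3.1) and (2.4) gives

$$(\epsilon_j'+\sigma_j)-K\chi(\epsilon_{j'}'+\sigma_{j'})=K\big((\Theta_{j'}-\chi)\epsilon_{j'}'\big)\in L^1 .$$

So $\epsilon_j'+\sigma_j$ is integrable and $\epsilon_j-\epsilon_j^0$ is bounded. Hence (3.3) holds for some $\mu$.

**Lemma 3.1.** *For each $\mu$, equation (3.3) has a unique solution. Its filling $\Theta^\mu$ belongs to a unique state $\rho^\mu$, and the charges $Q(\mu)$ of this state are continuous in $\mu$.*

*Proof.* Integration of (2.4) gives, for every real $t$,

$$\epsilon_j^0(\eta-t)-\epsilon_j^0(\eta)=a_jt+K\big(\phi_{j'}(\cdot+t)-\phi_{j'}\big)(\eta). \tag{3.4}$$

Take $t\ge(|\mu|+T\log2)/a$, and let $X_t$ be the set of pairs such that

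$$\epsilon_j^0(\eta+t)\le\epsilon_j(\eta)\le\epsilon_j^0(\eta-t).$$

For such a pair,

$$\phi_j(\cdot-t)\le\Phi(\epsilon_j)\le\phi_j(\cdot+t)+T\log2 .$$

By (3.4), applied with $t$ and with $-t$, the right side of (3.3) maps $X_t$ into itself.

On $X_t$ we have $|\Phi'(\epsilon_j)|\le b_j:=(1+e^{\epsilon_j^0(\cdot+t)/T})^{-1}$. By (3.2) the square of the map is a contraction in the supremum norm, uniformly for bounded $\mu$. Every bounded perturbation of $\epsilon^0$ lies in $X_t$ for large $t$. This proves existence, uniqueness, and continuous dependence on $\mu$.

The map $\rho_j\mapsto\Theta_j^\mu(1-K\rho_{j'})$ preserves $0\le\rho_j\le1$, and its square is again a contraction. Its fixed point $\rho^\mu$ depends continuously on $\mu$. The functions $w_j=(\Theta_j^\mu-\chi)r_j$ decay exponentially, locally uniformly in $\mu$. So $\rho^\mu$ is a state, and $Q(\mu)$ is continuous by (2.7). ∎

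For the solution of (3.3), set

$$u_j=\Phi(\epsilon_j)+\chi\epsilon_j=T\log\big(1+e^{\operatorname{sgn}(\eta)\,\epsilon_j/T}\big),\qquad P(\mu)=\sum\int r_0u_j .$$

The $u_j$ decay exponentially at both ends.

**Lemma 3.2.** *For every state $\rho$, neutral or not,*

$$2\pi F_T(\rho)+\mu\cdot Q(\rho)=-P(\mu)+T\sum\int r_jD(\Theta_j,\Theta_j^\mu). \tag{3.5}$$

*Proof.* Let $\delta_j=\epsilon_j-\epsilon_j^0$. Equation (3.3) can be written

$$\delta_j+K(\chi\delta_{j'})=\mu_j+Ku_{j'}.$$

By (2.5) and the symmetry of $K$,

$$\sum\int\delta_jw_j=\sum\int d_j(\mu_j+Ku_{j'})=\mu\cdot Q+\sum\int(r_0-r_j)u_j .$$

By (2.9),

$$Tr_jD(\Theta_j,\Theta_j^\mu)=(\epsilon_j^0+\delta_j)w_j+r_ju_j-Tr_jG(\Theta_j).$$

Integrate, sum over $j$, and substitute the preceding identity. ∎

**Theorem 3.3.** *For every $T>0$ the equations (3.1) have exactly one solution $\epsilon$ whose state $\rho^{(T)}$ is neutral. This state is the unique minimizer of $F_T$ among neutral states, and*

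$$f(T)=-\frac T{2\pi}\sum\int_{-\infty}^\infty r_0(\eta)\log\big(1+e^{\operatorname{sgn}(\eta)\,\epsilon_j(\eta)/T}\big)\,d\eta. \tag{3.6}$$

*Every neutral state satisfies*

$$F_T(\rho)-f(T)=\frac T{2\pi}\sum\int r_jD(\Theta_j,\Theta_j^{(T)})\,d\eta. \tag{3.7}$$

*Proof.* By (3.5), $P(\mu)$ is the maximum of $-2\pi F_T(\rho)-\mu\cdot Q(\rho)$ over all states, and the maximum is attained at $\rho^\mu$. So $P$ is convex, and $-Q(\mu)$ is a subgradient. Since $Q(\mu)$ is continuous, $P$ is differentiable with $\nabla P=-Q(\mu)$.

For small $\tau$, Lemma 2.3 provides four states. In each of them one component of $w$ vanishes, and the other is either $r_0/2$ on $[-\tau,0]$ or $-r_0/2$ on $[0,\tau]$. By (2.7) their vectors $(Q_1+Q_2,Q_1-Q_2)$ are

$$\pm\tfrac12\tau r_0(0)\,\big(r_0(0),\pm r_*(0)\big)+O(\tau^2),$$

with all four choices of sign. Fix $\tau$ so small that the origin is interior to the convex hull of these vectors. Then $P(\mu)\ge c|\mu|-C$ for some $c>0$.

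Hence $P$ has a minimum, and at the minimum $Q(\mu)=0$. For any $\mu$ with $Q(\mu)=0$, (3.5) gives (3.6) and (3.7). By (3.7) the minimizer is unique, so there is only one neutral solution. ∎

*Remark.* The equilibrium state lies in the class considered by BSW, and their energy integral converges absolutely for it. In fact $\Theta_j-\chi$ decays exponentially, $g_j$ decays exponentially at $-\infty$, and $d_j=w_j+\chi(Kg_{j'})'$. The integral $\int_0^\infty\eta|p'(\eta+\zeta)|\,d\eta$ is bounded for $\zeta\ge0$ and is $O(1+|\zeta|)$ for $\zeta<0$. So $\eta d_j$ is integrable.

## 4. LOW AND HIGH TEMPERATURE

In this section all constants depend only on the velocities.

**Theorem 4.1.** *For all $T>0$ the free energy is at least that of free fermions:*

$$f(T)\ge-\frac{\pi}{12}\Big(\frac1{a_1}+\frac1{a_2}\Big)T^2. \tag{4.1}$$

*As $T\to0$,*

$$f(T)=-\frac{\pi}{12}\Big(\frac1{v_1}+\frac1{v_2}\Big)T^2+O(T^3). \tag{4.2}$$

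*Proof.* Take $\lambda=|\epsilon_j^0|/T$ in (2.10). For every state we obtain

$$2\pi F_T\ge-T\sum\int r_j\log\big(1+e^{-|\epsilon_j^0|/T}\big). \tag{4.3}$$

Now $r_j\le1$, $|\epsilon_j^0|\ge a_j|\eta|$, and $\int\log(1+e^{-|s|})\,ds=\pi^2/6$. This proves (4.1).

The sea itself has $F_T=0$, so the equilibrium state has $F_T\le0$. By (4.1) its energy satisfies $E=2F_T-F_{2T}\le CT^2$. Then (2.8) with $\ell=T$ and (2.6) give $r_j=r_0+O(T)$ uniformly.

For any state with this last property, the right side of (4.3) is

$$-\frac{\pi^2}6T^2\sum\frac{r_0(0)}{\sigma_j(0)}+O(T^3), \tag{4.4}$$

because $r_0(\eta)=r_0(0)+O(|\eta|)$ and $\epsilon_j^0=-\sigma_j(0)\eta+O(\eta^2)$. This proves the lower bound in (4.2).

For the upper bound let $t_j=(1+e^{|\epsilon_j^0|/T})^{-1}$. Take $w_j=-r_0t_j$ on $[0,1]$, $w_j=(1+s_j)r_0t_j$ on $[-1,0)$, and $w_j=0$ elsewhere. The charges (2.7) are affine functions of $(s_1,s_2)$.

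At $s=0$ the charges are $O(T^2)$, since the leading terms from the two half lines cancel. Their linear part is $T$ times a matrix whose limit as $T\to0$ is invertible. So the charges vanish for some $s=O(T)$.

Lemma 2.3 now gives a neutral state with $r_j=r_0+O(T)$, and with $|\Theta_j-\chi|=(1+O(T))t_j$ on $[-1,1]$. By (2.9), the difference between the two sides of (4.3) is

$$T\sum\int r_jD(|\Theta_j-\chi|,t_j).$$

The integrand is $O(T^2t_j)$ on $[-1,1]$ and $O(t_j)$ elsewhere, so the difference is $O(T^4)$. Together with (4.4) this proves (4.2). ∎

At high temperature the entropy is limited by the scarcity of vacancies. According to (2.3), the number of vacancies per unit length with momenta in $[-T,0]$ grows only like $\log T$.

**Theorem 4.2.** *As $T\to\infty$,*

$$f(T)=-\frac3{4\pi^2}\,T(\log T)^2+O(T\log T\,\log\log T). \tag{4.5}$$

*Proof.* For large $\ell$ set $M=\ell^2$. Let $\psi$ be the odd function that equals $0$ on $[0,\ell]$, $\log(\eta/\ell)$ on $[\ell,M]$, and $\log\ell$ on $[M,\infty)$.

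The weight $W=\log\ell+\psi$ is non-negative and has Lipschitz constant $1/\ell$. It vanishes for $\eta\le-M$ and equals $\log(M/|\eta|)$ on $[-M,-\ell]$. By (2.3),

$$\int h_0W=\frac2\pi\Big(\log^2\ell+\frac12\log^2\ell\Big)+O(\log\ell)=\frac3\pi\log^2\ell+O(\log\ell). \tag{4.6}$$

*The lower bound.* Take $\ell=\sqrt T\log T$ and let $\rho$ be any neutral state. On $[-M/2,M]$ we have $e^{-W}\le\frac12$. There the inequality $D(\Theta_j,1-e^{-W})\ge0$ gives

$$r_jG(\Theta_j)\le Wh_j-\rho_j\log(1-e^{-W})\le Wh_j+2\rho_je^{-W}.$$

The integral of $\rho_je^{-W}$ is at most $2$ over $[-\ell,\ell]$, at most $\log\ell$ over $[\ell,M]$, and at most $CE/M$ over $[-M/2,-\ell]$.

Outside $[-M/2,M]$ we use (2.10) with $\lambda=|\epsilon_j^0|/2T$. Since $M/T=\log^2T$, the integral of $e^{-\lambda}$ over this set is bounded. Therefore

$$2\pi S\le\sum\int Wh_j+\frac{\pi E}T+C\Big(\log\ell+\frac EM\Big). \tag{4.7}$$

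Next, $h_j-h_0=-d_j-Kd_{j'}$. By neutrality the constant part of $W$ drops out, and

$$\sum\int W(h_j-h_0)=-\sum\int d_j(\psi+K\psi).$$

Since $\psi$ is odd,

$$|\psi+K\psi|(\eta)=\Big|\int p(s)\big[\psi(\eta)-\psi(\eta-s)\big]ds\Big|\le\int p(s)\min\Big(\frac{|s|}\ell,\,2\log\ell\Big)ds\le\frac{C\log\ell}\ell .$$

By (2.6) and (2.8), $\|d\|_1\le C(\ell+E/\ell)$. Combining these estimates with (4.6) and (4.7), we obtain

$$2\pi S\le\frac6\pi\log^2\ell+C\log\ell+\frac{\pi E}T+\frac{CE\log\ell}M .$$

For large $T$ the last term is at most $\pi E/T$. Hence

$$F_T\ge-\frac3{\pi^2}T\log^2\ell-CT\log\ell .$$

Since $\log\ell=\frac12\log T+\log\log T$, this is the lower bound in (4.5).

*The upper bound.* Now take $\ell=\sqrt T$. We average translates of the sea. Let $\nu$ be the probability density that is proportional to $\ell^2(\ell+|t|)^{-3}$ for $|t|\le M$ and vanishes elsewhere. The constant of proportionality tends to $1$.

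Set $\rho_1=\rho_2=\rho=\nu*\rho_0$. Since $\nu$ is even, convolution with $\nu$ commutes with $K$. So the hole density is $h=\nu*h_0\ge0$. Moreover $|w_j(\eta)|\le\int_{|\eta|}^\infty\nu$. Thus we have a state, and

$$E\le C\int t^2\nu(t)\,dt\le CT\log T. \tag{4.8}$$

The integral of $\rho_0(\eta-t)-\rho_0(\eta)$ over $[-R,R]$ tends to $-t$ as $R\to\infty$, and $\nu$ has mean zero. So the state is neutral.

Write $\eta_-=\max(-\eta,0)$. We claim that

$$\rho(\eta)\ge\frac{c\,\ell^2}{(\ell+\eta_-)^2}\quad(\eta\ge-M/2),\qquad h(\eta)\le\frac{C\log\ell}{\ell+|\eta|}. \tag{4.9}$$

The first estimate follows from $\rho_0\ge\chi/2$.

For the second, note that $h_0\le C/(1+|\eta|)$, so the integral of $h_0$ over any interval of length $2M$ is at most $C\log\ell$. If $|\eta|\le2\ell$, use $\nu\le C/\ell$. If $|\eta|>2\ell$, use $\nu(t)\le C/|\eta|$ for $|t|\ge|\eta|/2$, and $h_0(\eta-t)\le C/|\eta|$ for $|t|<|\eta|/2$.

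The entropy integrand is at least $h\log(1+\rho/h)$. By (4.9) it is at least $hV$, where, for a suitable constant $C$,

$$V=\max\big(\min(W,\log\ell)-\log\log\ell-C,\ 0\big).$$

The function $V$ has Lipschitz constant $1/\ell$, and $\int|t|\nu\le C\ell$. So $\nu*V\ge V-C$, and also $\nu*V\ge0$. By (2.3) and (4.6),

$$\pi S\ge\int h_0\,(\nu*V)\ge\int_{-M}^0h_0\,(W-\log\log\ell-C)\ge\frac3\pi\log^2\ell-C\log\ell\,\log\log\ell .$$

Together with (4.8), this proves the upper bound. ∎

*Remarks.* 1. The equilibrium entropy $S(T)$ satisfies $f(T')\le f(T)-(T'-T)S(T)$ for all $T'>0$. Taking $T'=2T$ and $T'=T/2$, we find that

$$S(T)\sim\frac3{4\pi^2}(\log T)^2\quad\text{as }T\to\infty.$$

The entropy of the free fermions grows linearly.

2. For general $\omega$ the free energy is $\omega^2f(T/\omega)$. The leading term in (4.5) becomes $-(3/4\pi^2)\,\omega T\log^2(T/\omega)$.

## 5. THE PARTITION FUNCTION AND THE REMOVAL OF THE CUT-OFF

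We now derive $f(T)$ from (2.1). For $\Lambda>0$ let $\chi_\Lambda$ be the characteristic function of $[0,\Lambda]$. The cut-off sea is defined by

$$r^\Lambda=1-K(\chi_\Lambda r^\Lambda),\qquad \rho^\Lambda=\chi_\Lambda r^\Lambda,\qquad\Delta=\int\rho^\Lambda,\qquad x^\Lambda(\eta)=\int_0^\eta r^\Lambda .$$

As in Lemma 2.1, $0<r^\Lambda\le1$ and $\Delta\ge\Lambda/2$. Passing to the limit term by term in the Neumann series, we see that $x^\Lambda\to\xi_0$ locally uniformly as $\Lambda\to\infty$. With $X=\pi^{-1}\int\rho^\Lambda(\zeta)\tan^{-1}\zeta\,d\zeta$ we have

$$x^\Lambda(\eta)=\eta+X-\frac1\pi\int\tan^{-1}(\eta+\zeta)\,\rho^\Lambda(\zeta)\,d\zeta. \tag{5.1}$$

Let $n$ be the integer part of $L\Delta/2\pi$. To a quantum number $I$ we attach the *site* $2\pi I/L+X$. We retain the $n$ smallest non-negative sites and the $n$ largest negative sites. A *configuration* is a choice of $n$ of these $2n$ sites for each type of fermion. In the *sea configuration* the non-negative sites are occupied.

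For each configuration, the right side of (2.1) preserves the compact convex set

$$\eta_{j,1}\le\dots\le\eta_{j,n},\qquad|\eta_{j,k}-2\pi I_{j,k}/L|\le\pi n/L .$$

By Brouwer's theorem there is a solution in this set. We call such a solution *ordered*. It follows from (2.1) that consecutive momenta of an ordered solution differ by at least $2\pi/L$.

We do not need to know whether the ordered solution is unique. Choose one for each configuration, in any way, and let $\mathcal E_0$ be the energy chosen for the sea configuration. The partition function is the sum over all configurations

$$Z_{L,\Lambda}(T)=\sum_{\text{configurations}}e^{-(\mathcal E-\mathcal E_0)/T}.$$

**Theorem 5.1.** *For all $T,\Lambda>0$ the limit*

$$f^\Lambda(T)=-\lim_{L\to\infty}\frac TL\log Z_{L,\Lambda}(T)$$

*exists and does not depend on the choice of ordered solutions. Moreover $f^\Lambda(T)\to f(T)$ as $\Lambda\to\infty$.*

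The proof uses the continuum limits of configurations. A *profile* is a pair of functions $0\le\vartheta_j\le1$, supported in $[-\Delta,\Delta]$, each with integral $\Delta$. We identify it with the pair $N_j(x)=\int_{-\infty}^x\vartheta_j$. Profiles form a compact set under uniform convergence of the $N_j$.

The profile of the sea is $\vartheta_0=\chi_\Delta$, with $N_0(x)=\min(x_+,\Delta)$, where $x_+=\max(x,0)$. Every profile satisfies $N_j\ge N_0$. We associate to a profile the equation

$$g_j=N_j(x^\Lambda+Kg_{j'})-N_0(x^\Lambda). \tag{5.2}$$

**Lemma 5.2.** *Let $g$ and $\bar g$ be continuous and vanish at infinity. If $g$ satisfies (5.2) with $\le$, and $\bar g$ satisfies it with $\ge$, then $g\le\bar g$.*

*Proof.* Otherwise $g_j-\bar g_j$ attains a positive maximum $m$ at some $j$ and $\eta$. The function $N_j$ is non-decreasing and has Lipschitz constant $1$. So $m\le K(g_{j'}-\bar g_{j'})(\eta)$. The right side is strictly less than $m$, because $p>0$ and $g-\bar g$ vanishes at infinity. ∎

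**Lemma 5.3.** *For each profile, (5.2) has a unique compactly supported continuous solution $g=g[N]$, and $g\ge0$. The function $g_j$ has Lipschitz constant $1$, and $x_j=x^\Lambda+Kg_{j'}$ is a diffeomorphism of the line with $0<x_j'\le1$.*

*Suppose that $L\to\infty$ along configurations whose counting functions*

$$\frac{2\pi}L\,\#\{\text{occupied sites of type }j\text{ in }(-\infty,x]\}$$

*converge to $N_j(x)$. Then*

$$\frac{\mathcal E-\mathcal E_0}L\to E^\Lambda(N):=\frac1{2\pi}\sum a_j\int g_j. \tag{5.3}$$

*Proof.* Every profile is the limit of such a sequence. Let $\xi_j^L(\eta)=(2\pi/L)\,\#\{k:\eta_{j,k}\le\eta\}$. The momenta lie in a fixed bounded interval and are separated by at least $2\pi/L$. So along a subsequence $\xi_j^L\to\xi_j$ uniformly, where $0\le\xi_j'\le1$.

Put $g_j=\xi_j-N_0(x^\Lambda)$. This function has compact support, and $g_j'=\xi_j'-\rho^\Lambda$ lies between $-1$ and $1$. By (5.1) and an integration by parts, the functions

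$$x_j^L(\eta)=\eta+X-\frac2L\sum_{l=1}^n\tan^{-1}(\eta+\eta_{j',l})$$

converge locally uniformly to $x_j=x^\Lambda+Kg_{j'}$. We have $x_j'=1-K\xi_{j'}'\in(0,1]$, and $x_j(\eta)-\eta$ is bounded.

Equations (2.1) say that $x_j^L$ carries the momenta to the occupied sites. In the limit, $x_j$ carries the measure $d\xi_j$ to $dN_j$. Since $x_j$ is increasing, $\xi_j=N_j\circ x_j$, which is (5.2).

By Lemma 5.2 the solution is unique, so the whole sequence converges. Comparison with $0$ gives $g\ge0$, and $g=0$ for the sea. Finally, (5.3) follows by integration by parts from

$$\frac{\mathcal E}{L}=-\frac1{2\pi}\sum a_j\int\eta\,d\xi_j^L.\qquad∎$$

*Proof of Theorem 5.1.* Set $S^\Lambda(N)=(2\pi)^{-1}\sum\int G(\vartheta_j)\,dx$.

*The infinite length limit.* By (5.3) and a diagonal argument, $E^\Lambda$ is continuous. By compactness the convergence in (5.3) is uniform in the following sense. For each $\kappa>0$, if $L$ is large enough and a configuration is close enough to a profile $N$, then $|(\mathcal E-\mathcal E_0)/L-E^\Lambda(N)|<\kappa$.

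Divide the $2n$ sites into $m$ consecutive blocks of nearly equal size. Classify the configurations by the number of particles of each type in each block. There are at most $(n+1)^{2m}$ classes.

All members of a class lie within $C\Delta/m+o(1)$ of a profile $N$ whose $\vartheta_j$ are constant on the corresponding $m$ equal subintervals of $[-\Delta,\Delta]$. By Stirling's formula the class has $\exp(LS^\Lambda(N)+o(L))$ members, uniformly over the classes. Every such piecewise constant profile is approximated by a class in this way.

Averaging an arbitrary profile over the subintervals moves it by at most $C\Delta/m$ and does not decrease its entropy. Letting $L\to\infty$ and then $m\to\infty$, we conclude that the limit exists and that

$$f^\Lambda(T)=\inf_N\big[E^\Lambda(N)-TS^\Lambda(N)\big]\le0. \tag{5.4}$$

*The upper bound as $\Lambda\to\infty$.* Let $g_j$, $r_j$, $\Theta_j$ belong to the equilibrium state of Theorem 3.3. The function $x_j=\xi_0+Kg_{j'}$ has derivative $r_j>0$, and by (2.3) it maps the line onto itself. Define $N_j^*$ by

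$$g_j=N_j^*(\xi_0+Kg_{j'})-(\xi_0)_+. \tag{5.5}$$

Then $(N_j^*)'=\Theta_j\circ x_j^{-1}$ takes values in $(0,1)$. The function $m_j=N_j^*-x_+$ vanishes at $\pm\infty$. It increases strictly for $x<0$ and decreases strictly for $x>0$, so it is positive.

For $\kappa>0$ let $N_j^\kappa=x_++(m_j-\kappa)_+$. Choose $R$ larger than the supremum of both functions $Kg_j$, and such that $m_j\le\kappa$ outside $[-R,R]$. If $\Delta>R$, then $\min(N_j^\kappa,\Delta)$ is a profile. Its entropy does not depend on $\Lambda$. By monotone convergence and the substitution $x=x_j(\eta)$, this entropy tends to $S(\rho^{(T)})$ as $\kappa\to0$.

We claim that for large $\Lambda$, with $z=Kg_{j'}\in[0,R)$,

$$g_j\ge N_j^\kappa(x^\Lambda+z)-(x^\Lambda)_+. \tag{5.6}$$

If $x^\Lambda+z<-R$, the right side is $0$. If $x^\Lambda+z>R$, then $\eta>0$ and the right side is $z$, while (5.5) gives $g_j=z+m_j(x_j)\ge z$.

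In the remaining case $|x^\Lambda|\le2R$, so $\eta$ lies in a compact set that is independent of large $\Lambda$. On $[-R,R]$ we have $N_j^\kappa\le N_j^*-\kappa_0$ for some $\kappa_0>0$. So (5.6) follows from (5.5) as soon as $|x^\Lambda-\xi_0|\le\kappa_0/2$ on that compact set. This proves the claim.

Truncating both terms on the right of (5.6) at $\Delta$ does not increase their difference. By Lemma 5.2, the solution of (5.2) for the profile $\min(N^\kappa_j,\Delta)$ is at most $g$. By Lemma 2.2 its energy is at most $E(\rho^{(T)})$. Letting $\Lambda\to\infty$ and then $\kappa\to0$ in (5.4), we obtain $\limsup f^\Lambda(T)\le f(T)$.

*The lower bound as $\Lambda\to\infty$.* Along any sequence $\Lambda\to\infty$, choose profiles with

$$E^\Lambda-TS^\Lambda\le\min(f^\Lambda+1/\Lambda,\,0).$$

Since $x_j\ge x^\Lambda$, equation (5.2) gives $g_j\ge(N_j-N_0)\circ x_j$. Since $x_j'\le1$,

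$$\int g_j\,d\eta\ge\int(N_j-N_0)\,dx=\int|x|\,|\vartheta_j-\vartheta_0|\,dx. \tag{5.7}$$

By (2.9),

$$G(\vartheta_j)\le\lambda|\vartheta_j-\vartheta_0|+e^{-\lambda}. \tag{5.8}$$

The choice $\lambda=a|x|/2T$ gives $TS^\Lambda\le\frac12E^\Lambda+CT^2$. Hence $E^\Lambda$ and the integrals in (5.7) are bounded independently of $\Lambda$. The $g_j$ are Lipschitz, so they are uniformly bounded as well.

Pass to a subsequence along which the $g_j$ converge locally uniformly and the $\vartheta_j$ converge weak-$*$. By the moment bound in (5.7), the $N_j$ also converge locally uniformly. Denote the limits by the same letters. The limiting $g_j$ are non-negative, integrable, and Lipschitz, so they vanish at infinity. Equation (5.2) becomes

$$(\xi_0)_++g_j=N_j(x_j),\qquad x_j=\xi_0+Kg_{j'} .$$

Let $\rho_j=\rho_0+g_j'$, which takes values in $[0,1]$. Then $x_j'=1-K\rho_{j'}=r_j>0$. Differentiation gives $\rho_j=\vartheta_j(x_j)r_j$, so $0\le\rho_j\le r_j$.

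On each half line, $w_j$ has one sign and is the derivative of the bounded integrable function $g_j-\chi Kg_{j'}$. Hence $(1+|\eta|)w_j$ is integrable. Thus $\rho$ is a neutral state. By Lemma 2.2 and Fatou's lemma, $E(\rho)\le\liminf E^\Lambda$.

Since $G$ is concave, the entropy integral over a bounded interval is upper semicontinuous under weak-$*$ convergence. By (5.7), and (5.8) with $\lambda=|x|^{1/2}$, the contribution of $|x|>R$ is $O(R^{-1/2})$ uniformly in $\Lambda$. Therefore

$$S(\rho)=\frac1{2\pi}\sum\int G(\vartheta_j)\,dx\ge\limsup S^\Lambda .$$

So $f(T)\le F_T(\rho)\le\liminf f^\Lambda(T)$ along the subsequence. Since the original sequence was arbitrary, the theorem follows. ∎

*Remark.* By Theorem 3.3, the limiting state in the last step must be $\rho^{(T)}$. Thus the particle densities of the minimizing profiles converge weakly to the thermal equilibrium densities as the cut-off is removed.

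---

$^1$ K. Ohkuma and M. Wadati, "Quantum three wave interaction models," J. Phys. Soc. Japan **53**, 2899–2907 (1984).

$^2$ K. Ohkuma, "Thermodynamics of the quantum three wave interaction model," J. Phys. Soc. Japan **54**, 2817–2828 (1985).

$^3$ C. N. Yang and C. P. Yang, "Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction," J. Math. Phys. **10**, 1115–1122 (1969).

$^4$ R. Beals, D. H. Sattinger, and E. Williams, "A Dirac sea and thermodynamic equilibrium for the quantized three-wave interaction," arXiv:solv-int/9802010 (1998). Equation numbers refer to this version.

$^5$ A. Prem and V. Gurarie, "One-dimensional model of chiral fermions with Feshbach resonant interactions," arXiv:1707.00105 (2017).

$^6$ A. Fring, C. Korff, and B. J. Schulz, "The ultraviolet behaviour of integrable quantum field theories, affine Toda field theory," arXiv:hep-th/9902011 (1999).

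$^7$ L. Hilfiker and I. Runkel, "Existence and uniqueness of solutions to Y-systems and TBA equations," arXiv:1708.00001 (2017).

$^8$ T. C. Dorlas, J. T. Lewis, and J. V. Pulé, "The Yang-Yang thermodynamic formalism and large deviations," Comm. Math. Phys. **124**, 365–402 (1989).

$^9$ H. W. J. Blöte, J. L. Cardy, and M. P. Nightingale, "Conformal invariance, the central charge, and universal finite-size amplitudes at criticality," Phys. Rev. Lett. **56**, 742–745 (1986).

$^{10}$ I. Affleck, "Universal term in the free energy at a critical point and the conformal anomaly," Phys. Rev. Lett. **56**, 746–748 (1986).

$^{11}$ K. K. Kozlowski, "Low-$T$ asymptotic expansion of the solution to the Yang-Yang equation," arXiv:1112.6199 (2011).
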